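\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarksopen=true]{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Lower bounds for the Widom factors]
{A short proof of the sharp lower bound for the Widom factors of equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A17; Secondary 41A44, 42C05, 31A15}
\keywords{Widom factors, Equilibrium measure, Extremal polynomials, Frostman's theorem, Ullman distribution}

\begin{abstract}
We give a short proof of the Alpan--Zinchenko lower bound for the $L^p(\mu_K)$ norms of monic polynomials, where $\mu_K$ is the equilibrium measure of a non-polar compact set $K\subset\bb R$. The proof consists of averaging Frostman's inequality twice. It needs no covering map, no Blaschke product and no approximation of $K$. It also gives the best constant for every $0<p<\infty$, which Alpan and Zinchenko had conjectured for $p\ge1$.
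\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\bb C$ be compact and non-polar, with logarithmic capacity $C(K)$ and equilibrium measure $\mu_K$, and write $\cc P_n$ for the monic polynomials of degree $n$. Szeg\H{o} \cite{Sze24} showed that $\sup_K|P|\ge C(K)^n$ for all $P\in\cc P_n$, and Schiefermayr \cite{Sch08} showed that the right-hand side can be doubled when $K\subset\bb R$. The corresponding questions for integral norms are phrased in terms of the Widom factors of a probability measure $\mu$ on $K$,
\begin{align}
W_n^p(\mu)=\inf_{P\in\cc P_n}\frac{\|P\|_{L^p(\mu)}}{C(K)^n},
\quad n\in\bb N,\; 0<p<\infty.
\end{align}

The basic tool is Frostman's theorem \cite[Theorem~3.3.4(a)]{Ran95}, which states that
\begin{align}\label{Frost}
G_K(z):=\int\log|x-z|\,d\mu_K(x)-\log C(K)\ge0,\quad z\in\bb C.
\end{align}
Summing over the zeros of a monic polynomial gives
\begin{align}\label{FrostP}
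\int\log|P|\,d\mu_K\ge n\log C(K),\quad P\in\cc P_n.
\end{align}
Together with Jensen's inequality, this yields at once the universal bound of \cite{Alp19} and \cite[Theorem~2.1]{AZ20a},
\begin{align}\label{Univ}
\big[W_n^p(\mu)\big]^p\ge S(\mu):=\exp\left[\int\log w\,d\mu_K\right],
\end{align}
where $d\mu=w\,d\mu_K+d\mu_s$ is the Lebesgue decomposition. In particular, $W_n^p(\mu_K)\ge1$.

The subject of this note is the deeper theorem of Alpan and Zinchenko \cite[Theorem~3.1]{AZ20a} that equilibrium measures on the real line do better. For every non-polar compact $K\subset\bb R$ and every $p>1$,
\begin{align}\label{AZ}
W_n^p(\mu_K)\ge2\left(\frac{(m!)^2}{(2m)!}\right)^{\frac1{2m}}>1,
\quad m=\Big\lceil\frac{p}{2(p-1)}\Big\rceil,\quad n\in\bb N.
\end{align}
For $p\ge2$ this reads $W_n^p(\mu_K)\ge\sqrt2$, which is sharp at $p=2$. They conjectured \cite[Section~6, Problem~1]{AZ20a} that for $1\le p<\infty$ the best lower bound for $[W_n^p(\mu_K)]^p$ is its value on an interval,
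\begin{align}\label{Mp}
M_p=\frac1\pi\int_0^\pi|2\cos\theta|^p\,d\theta
=\frac{2^p}{\sqrt\pi}\,\frac{\Gamma(\frac{p+1}2)}{\Gamma(\frac p2+1)}.
\end{align}

The proof of \eqref{AZ} in \cite{AZ20a} uniformizes the complement of a finite gap set, pairs the lifted polynomial with a Blaschke product over the covering group, and then approximates a general $K$ by finite gap sets. The later treatments of the case $p=2$ and of its weighted versions in \cite[Theorem~4.4]{AZ20b}, \cite{Alp22} and \cite[Section~4]{AZ24} also work on the universal cover. The conjecture was verified in \cite[Corollary~3.4]{AZ20b} when $K$ is the preimage of an interval under a polynomial whose degree divides $n$. For $n=1$ it follows from the moment inequalities of Baernstein, Laugesen and Pritsker \cite[Theorem~1]{BLP11}, and Clark and Laugesen \cite[Corollary~1.3]{CL24} proved the degree one inequality for $0<p\le2$. We know of no earlier proof of the conjecture in general.

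Our observation is that \eqref{FrostP} already contains all of this, because it applies not only to $P$ but to $P-t$ for every constant $t$. We average over $t$ with respect to the arcsine measure of an interval, and then over the length of the interval. This proves the conjectured bound for all $0<p<\infty$, and with it \eqref{AZ}. The averaging measure is not new: it is the Ullman distribution from the theory of exponential weights \cite{Ull80,Rak84,MS84}, see Remark~\ref{Ullman}. Nothing from that theory is needed below, and \eqref{Frost} is the only result from potential theory used in the proof.

Section~2 contains the complete proof. In Section~3 we note that the same argument covers rational weights, and Section~4 records two questions that it leaves open.

\section{The sharp lower bound for equilibrium measures on $\bb R$}

Let $\omega$ be the distribution of $2\cos\theta$ for $\theta$ uniform on $[0,\pi]$. It is the equilibrium measure of $[-2,2]$, a set of capacity $1$, and $M_p=\int|x|^p\,d\omega(x)$. Its potential on the real line is
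\begin{align}\label{g}
g(x):=\int\log|x-t|\,d\omega(t)=
\begin{cases}
0,&|x|\le2,\\
\operatorname{arccosh}(|x|/2),&|x|\ge2.
\end{cases}
\end{align}
To check this classical formula, write $x=\zeta+\zeta^{-1}$ with $|\zeta|\ge1$. Then $|x-2\cos\theta|=|\zeta-e^{i\theta}||\zeta-e^{-i\theta}|/|\zeta|$, and the mean value property gives $g(x)=\log|\zeta|$.

\begin{theorem}\label{Main}
For every non-polar compact set $K\subset\bb R$,
\begin{align}\label{MainLB}
\big[W_n^p(\mu_K)\big]^p\ge M_p,\quad n\in\bb N,\; 0<p<\infty.
\end{align}
If $K=[-2,2]$, equality holds for all $n$ and $p$.
\end{theorem}

\begin{proof}
Let $P\in\cc P_n$ and put $F=P/C(K)^n$. Taking the real parts of the coefficients does not increase $|P|$ on $\bb R$, so we may assume that $P$ is real. Since $P-tC(K)^n\in\cc P_n$, \eqref{FrostP} gives
\begin{align}\label{Step1}
\int\log|F-t|\,d\mu_K\ge0,\quad t\in\bb R.
\end{align}
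Hence for $s>0$, by Fubini's theorem (the integrand is bounded above),
\begin{align}\label{Fub}
\int g(sF)\,d\mu_K=\log s+\int\left[\int\log|F-t/s|\,d\mu_K\right]d\omega(t)\ge\log s.
\end{align}
As $g\ge0$, we get
\begin{align}\label{Step2}
\int g(sF)\,d\mu_K\ge\max\{\log s,0\},\quad s>0.
\end{align}
Since $g$ is even, a change of variables shows that
\begin{align*}
\int_0^\infty g(sx)\,\frac{ds}{s^{p+1}}=A_p|x|^p,\quad x\in\bb R,
\end{align*}
where $A_p=\int_2^\infty g(s)s^{-p-1}\,ds$ is positive and finite by \eqref{g}. So integrating \eqref{Step2} against $s^{-p-1}ds$ yields
\begin{align}\label{Step3}
A_p\int|F|^p\,d\mu_K\ge\int_1^\infty\frac{\log s}{s^{p+1}}\,ds=\frac1{p^2}.
\end{align}

To identify the constant, take $K=[-2,2]$ and $F(x)=x$. Then \eqref{Step2} is an equality for every $s$: for $s\le1$ both sides vanish, and for $s\ge1$ the bracket in \eqref{Fub} equals $g(t/s)=0$. Hence \eqref{Step3} is an equality too, that is, $A_pM_p=p^{-2}$. Thus, in general, \eqref{Step3} says that $\int|F|^p\,d\mu_K\ge M_p$, which is \eqref{MainLB}.

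Finally, the Chebyshev polynomial $P\in\cc P_n$ defined by $P(2\cos\theta)=2\cos n\theta$ satisfies $\int|P|^p\,d\omega=M_p$, so equality holds for $K=[-2,2]$.
\end{proof}

The theorem of Alpan and Zinchenko follows by comparing constants.

\begin{corollary}
Let $K\subset\bb R$ be compact and non-polar. Then \eqref{AZ} holds for all $p>1$. In particular, $W_n^p(\mu_K)\ge\sqrt2$ for $p\ge2$ and $n\in\bb N$, and for $p=2$ this constant is the best possible.
\end{corollary}

\begin{proof}
We have $M_{2m}=\binom{2m}{m}<4^m$, and $2m\ge p/(p-1)$ by the choice of $m$. H\"older's inequality for the probability measure $\omega$ gives
\begin{align*}
2=\int|x|\cdot|x|\,d\omega(x)\le M_p^{1/p}M_{2m}^{1/(2m)}.
\end{align*}
Therefore $W_n^p(\mu_K)\ge M_p^{1/p}\ge2\binom{2m}{m}^{-1/(2m)}>1$. If $p\ge2$, then $m=1$ and the bound is $\sqrt2$. Since $M_2=2$, it is attained for $p=2$ by $K=[-2,2]$.
\end{proof}

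\begin{remark}\label{Ullman}
The two averages can be merged into one. If $t$ has distribution $\omega$ and $s$ is independent with density $ps^{-p-1}$ on $[1,\infty)$, then $t/s$ has the Ullman distribution $\sigma_p$ on $[-2,2]$. The proof above amounts to putting $x=F$ in
\begin{align*}
\frac{|x|^p}{M_p}\ge1+p\int\log|x-t|\,d\sigma_p(t),\quad x\in\bb R,
\end{align*}
and integrating with the help of \eqref{Step1}. This is the known variational inequality for the external field $|x|^p$, see \cite[Section~IV.5]{ST97}. For $p=2$, $\sigma_p$ is the semicircle law.
\end{remark}

\begin{remark}
For $s>1$, \eqref{Step2} forces $s|F|>2$ somewhere on $K$. Letting $s\downarrow1$ gives Schiefermayr's bound $\sup_K|P|\ge2C(K)^n$, so \eqref{Step2} may be viewed as an integrated form of that bound.
\end{remark}

\section{Lower bounds for rational weights}

The proof of Theorem~\ref{Main} used the polynomial only to obtain \eqref{Step2}, so it extends to some weights. For $p=\infty$ and $p=2$, bounds of the following kind were found by other methods in \cite[Sections~2 and~4]{AZ24}. We write $S(w)=\exp[\int\log w\,d\mu_K]$.

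\begin{theorem}\label{Rat}
Let $K\subset\bb R$ be compact and non-polar, and let $A$ and $B$ be nonzero real polynomials such that $B\neq0$ and $w=A/B\ge0$ on $K$. Denote the zeros of $A$, with multiplicity, by $z_1,\dots,z_d$. If $n\in\bb N$ and $2n+d>\deg B$, then for all $P\in\cc P_n$ and $0<p<\infty$,
\begin{align}\label{RatLB}
\int|P|^pw^{p/2}\,d\mu_K\ge M_p\,c^p,
\quad\text{where}\quad
c^2=C(K)^{2n}S(w)\exp\bigg[-\sum_{j=1}^dG_K(z_j)\bigg].
\end{align}
\end{theorem}

\begin{proof}
As before we may take $P$ real, and we may assume that $A$ is monic. By the definition of $G_K$,
\begin{align*}
\log c^2=(2n+d)\log C(K)-\int\log|B|\,d\mu_K.
\end{align*}
Put $F=P\sqrt w/c$, a bounded real function on $K$. For $t\in\bb R$ we have $c^2B(F^2-t^2)=P^2A-c^2t^2B\in\cc P_{2n+d}$, so \eqref{FrostP} gives
\begin{align*}
\int\log|F-t|\,d\mu_K+\int\log|F+t|\,d\mu_K\ge0.
\end{align*}
Since $\omega$ is symmetric, this suffices for \eqref{Fub}. Then \eqref{Step2} and \eqref{Step3} follow as before, and so $\int|F|^p\,d\mu_K\ge M_p$.
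\end{proof}

For example, let $K=\bigcup_{j=1}^{\ell+1}[\alpha_j,\beta_j]$ be a finite gap set and let $\mu$ be the spectral measure of a half-line Jacobi matrix from its isospectral torus. As recalled in \cite[Section~5]{AZ20a}, $\mu$ consists of finitely many point masses and of $w\,d\mu_K$, where
\begin{align*}
w(x)=-\kappa\,\frac{\prod_{j=1}^{\ell+1}(x-\alpha_j)(x-\beta_j)}
{\prod_{j=1}^{\ell}(x-c_j)(x-\gamma_j)},
\end{align*}
with $\kappa>0$, $c_j\in(\beta_j,\alpha_{j+1})$ and $\gamma_j\in[\beta_j,\alpha_{j+1}]$. After common factors are cancelled, $w$ has no poles on $K$, and its zeros are band edges, where $G_K=0$. Point masses can only increase the norm, so \eqref{RatLB} with $p=2$ gives
\begin{align}\label{LB2}
\big[W_n^2(\mu)\big]^2\ge2S(\mu),\quad n\in\bb N.
\end{align}
This is the doubled bound in \cite[Theorem~5.1]{AZ20a}, obtained here without sum rules. That theorem also has a factor that accounts for the point masses, and we do not recover this refinement.

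\section{Open problems}

\textit{Problem 1.} Can the argument be modified so that it detects point masses outside $K$? The first test is the factor $\exp\big[2\sum_{x\in\supp(\mu)\setminus K}G_K(x)\big]$ by which \cite[Theorem~5.1]{AZ20a} improves \eqref{LB2}.

\smallskip

\textit{Problem 2.} Alpan and Zinchenko conjectured \eqref{LB2} for the reflectionless measures of a finite gap set \cite[Section~6, Problem~2]{AZ20a}. In the notation above, these have $w(x)=\prod_{j=1}^\ell(x-\gamma_j)/(x-c_j)$. Theorem~\ref{Rat} gives \eqref{LB2} up to the factor $\exp\big[-\sum_jG_K(\gamma_j)\big]$, which equals $1$ when every $\gamma_j$ is a band edge. Can this factor be removed in general?

\end{document}
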